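\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathcal T}

\title[Dihedral symmetry for $\alpha$-Rosen fractions]{Dihedral symmetry and natural extensions for $\alpha$-Rosen continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rosen fractions, natural extensions, entropy}
\subjclass[2020]{11K50, 37A44, 37A35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kraaikamp, Schmidt and Smeets on the connectedness of the natural extensions of the $\alpha$-Rosen maps and the constancy of their entropy. Both statements follow from a dihedral symmetry of the left boundary of the domain. No previously known natural extension is used.
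\end{abstract}

\maketitle

\section{Introduction}

The $\alpha$-Rosen maps $T_\alpha$ of Dajani, Kraaikamp and Steiner \cite{DKS} deform the continued fractions of Rosen \cite{R}, which are the case $\alpha=1/2$, in the manner of Nakada \cite{N}. Planar natural extensions were found for $\alpha=1/2$ in \cite{BKS} and for $\alpha>1/2$ in \cite{DKS}. These constructions order the orbits of the endpoints of the interval and fit together the images of all cylinders.

Kraaikamp, Schmidt and Smeets \cite{KSSm} reached smaller $\alpha$ by ``quilting'', that is, by following the orbits of pieces added to and removed from the domain of \cite{BKS}. (The method is developed further in \cite{CKS}.) Combining this with \cite{DKS}, they obtained the theorem below for $q\ge4$. Our purpose is to prove it more simply. The proof also covers Nakada's case $q=3$, where part (ii) goes back to \cite{N} and \cite{MCM}.

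\begin{Thm}\label{main}
Let $q\ge3$ be an integer and $\lambda=2\cos\frac\pi q$. For even $q$ put
\[
\alpha_0=\frac{\lambda^2-4+\sqrt{(4-\lambda^2)^2+4\lambda^2}}{2\lambda^2},\qquad \omega_0=\frac1\lambda,
\]
and for odd $q$ put
\[
\alpha_0=\frac{\lambda-2+\sqrt{2\lambda^2-4\lambda+4}}{\lambda^2},\qquad
\omega_0=\frac{\lambda-2+\sqrt{\lambda^2-4\lambda+8}}{2\lambda}.
\]
\begin{itemize}
\item[(i.)] Among the subintervals of $[0,1/\lambda]$ that contain $1/2$, and throughout which the domain of the natural extension of $T_\alpha$ is connected, the largest is $(\alpha_0,1/\lambda]$.
\item[(ii.)] The entropy satisfies $h(T_\alpha)=h(T_{1/2})$ for all $\alpha\in[\alpha_0,\omega_0]$.
\end{itemize}
\end{Thm}

As in \cite{KSSm}, the domain is the largest region on which the planar map \eqref{planar} is bijective, up to null sets. For $\alpha\ge\alpha_0$ it has a unique representative that is a finite union of closed nondegenerate rectangles, and connectedness refers to this representative. Entropy is taken with respect to the normalized marginal of the invariant measure $\mu$ in \eqref{planar}. The common value in (ii) was computed by Nakada \cite{N2}.

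We describe the domain by one step function $\ell$, whose value $\ell(y)$ is the left endpoint of the slice at height $y$. In angular coordinates $\ell$ becomes an odd function that commutes with translation by $1$, and one or two of its values determine all the others. This symmetry and one further equation give bijectivity, and show that the dependence on $\alpha$ cancels in Rohlin's entropy integral. The same arguments serve for both parities of $q$, on both sides of $1/2$, and at the endpoints $\alpha_0$ and $\omega_0$. We compute no expansions, follow no orbits of rectangles, and use no result of \cite{BKS}, \cite{DKS} or \cite{KSSm}. The only theorems quoted are Poincar\'e recurrence and Rohlin's formula. Quilting also yields isomorphisms between the natural extensions; these are not part of Theorem~\ref{main}, and we do not discuss them.

Several ingredients are borrowed. Our coordinate $\phi$ interpolates the quotients $B_j/B_{j+1}$ used in \cite{BKS} and \cite{DKS}. For $q=3$, Kraaikamp, Schmidt and Steiner \cite{KSSt} describe the domain by horizontal slices, and show by inducing that entropy times mass is constant. The passage from surjectivity to bijectivity, and from contraction of fibers to the natural extension, follows Arnoux and Schmidt \cite{AS}. The comparison of a rectangular domain with a curvilinear one, which underlies Proposition~\ref{entropy}, is in the spirit of Adler and Flatto \cite{AF}; see \cite{AKU} for its use in computing entropy. What appears to be new is Definition~\ref{profile}, with the proofs of surjectivity and of the cancellation that it allows.

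\subsection{Outline of Paper}
The rest of this Introduction fixes notation and defines the functions $\ell$, which we call profiles. Section~\ref{secGeneral} derives the natural extension and the entropy from a profile. Section~\ref{secThreshold} explains the constants $\alpha_0$ and $\omega_0$. Profiles for $\alpha\in[\alpha_0,\omega_0]$ are written down in Section~\ref{secEven} for even $q$ and in Section~\ref{secOdd} for odd $q$. Section~\ref{secLarge} treats $\alpha>\omega_0$ and concludes the proof.

\subsection{Basic Notation}

\subsubsection{The maps}
For $\alpha\in[0,1/\lambda]$ put $r=\alpha\lambda$ and $\I=[r-\lambda,r)$. For nonzero $x\in\I$, let $d$ be the integer for which $1/|x|-d\lambda\in\I$. Define $T=T_\alpha$ by $Tx=1/|x|-d\lambda$ and $T0=0$, and put
\begin{equation}\label{planar}
\T(x,y)=\Bigl(Tx,\ \frac1{d\lambda+\operatorname{sgn}(x)\,y}\Bigr),\qquad
d\mu=\frac{dx\,dy}{(1+xy)^2}.
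\end{equation}
Each branch of $\T$ is injective and preserves $\mu$. From now on we assume
\[
\lambda-1<r\le1,
\]
so that $\I\subset(-1,1)$ and $d\ge1$. By Lemma~\ref{threshold} below, this includes every $\alpha\in[\alpha_0,1/\lambda]$.

\subsubsection{Angular coordinates}
Put $\theta=\pi/q$, $m=(q-2)/2$, $n=(q-1)/2$, and
\[
\psi(t)=-\frac{\cos(t+1)\theta}{\cos t\theta}=\sin\theta\,\tan t\theta-\frac\lambda2,\qquad
\phi(s)=-\psi(m-s)=\frac{\sin s\theta}{\sin(s+1)\theta}.
\]
Both functions have period $q$. They increase from $-\infty$ to $\infty$ on $(-q/2,q/2)$ and on $(-1,q-1)$, respectively. The formulas give
\begin{equation}\label{dihedral}
\begin{aligned}
\psi(-1-t)&=1/\psi(t), &\qquad \psi(t+1)&=-1/\psi(t)-\lambda,\\
\phi(-1-s)&=1/\phi(s), & \phi(s+1)&=1/(\lambda-\phi(s)).
\end{aligned}
\end{equation}
Since $1+\psi(t)\phi(s)=\sin\theta\,\cos(s-t)\theta\,/\,(\cos t\theta\,\sin(s+1)\theta)$, in the coordinates $x=\psi(t)$, $y=\phi(s)$ we have
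\begin{equation}\label{kernel}
d\mu=k(s-t)\,dt\,ds,\qquad k(v)=\theta^2/\cos^2v\theta .
\end{equation}

At $s=-\frac12,\,0,\,m-\frac12,\,m,\,n,\,m+1$ the values of $\phi$ are $-1,\,0,\,\lambda-1,\,\lambda/2,\,1,\,2/\lambda$. At $t=m,\,n,\,m+1$ the values of $\psi$ are $0,\,1,\,\infty$. If $x=\phi(m+t)$, then
\begin{gather}
\psi(t)=x-\lambda,\quad \psi(-t)=-x,\quad \phi(m-t)=\lambda-x,\quad \phi(m+1-t)=1/x,\label{easy}\\
\psi(m+t)=\frac{2x-\lambda}{2-\lambda x},\qquad \psi(n-t)=\frac{1-x}{x+1-\lambda}=:J(x).\label{mobius}
\end{gather}
To verify \eqref{mobius}, note that all sides are M\"obius functions of $\tan t\theta$, and compare them at $t=0,\frac12,1$ and at $t=0,\pm\frac12$, respectively. Finally, define $\tau\in(-\frac12,\frac12]$ by
\[
r=\phi(m+\tau).
\]

\subsection{Profiles and their regions}
Step functions have finitely many jumps in each bounded interval, and we ignore their values at the jumps. A step function $f$ on $(0,\frac12)$ extends uniquely to $\R$ so that
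\[
f(-s)=-f(s),\qquad f(s+1)=f(s)+1 .
\]
The formula $\ell(\phi(s))=\psi(f(s))$ then defines a step function $\ell$ with values in $\R\cup\{\infty\}$. By \eqref{dihedral},
\begin{equation}\label{sym}
\ell\Bigl(\frac1y\Bigr)=\frac1{\ell(y)},\qquad
\ell\Bigl(\frac1{\lambda-y}\Bigr)=-\frac1{\ell(y)}-\lambda .
\end{equation}

\begin{Def}\label{profile}
The function $\ell$ is a \emph{profile} for $\alpha$ if
\begin{itemize}
\item[(A)] $\tau=f(0^+)\le f\le1-\tau$ on $(0,\frac12)$, and $f<q/2$ on $(0,n)$;
\item[(B)] $\ell(-y)=-\max\{r,\ell(y)\}$ for $0<y<1$.
\end{itemize}
Its \emph{region} $\Omega$ is the closure of $\{(x,y): 0<y<1,\ \ell(y)<x<r\}$.
\end{Def}

As $f(1-s)=1-f(s)$, the first condition in (A) gives
\begin{equation}\label{fbound}
j+\tau\le f\le j+1-\tau\quad\text{on }(j,j+1),\text{ for every integer }j.
\end{equation}
With the second condition and $\psi(\tau)=r-\lambda$, this yields
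\begin{equation}\label{lower}
r-\lambda=\ell(0^+)\le\ell(y)<\infty\qquad\text{for }0<y<1 .
\end{equation}
So $\Omega$ is a finite stack of rectangles with right sides on the line $x=r$, and the lowest one spans $\I$. Also $1+xy\ge1+r-\lambda>0$ on $\Omega$, whence $0<\mu(\Omega)<\infty$.

\begin{Rmk}
Equations \eqref{sym} say that $\ell$ intertwines two actions of the dihedral group of order $2q$. They imply $1/\ell(y)+1/\ell(\lambda-y)=-\lambda$, which is the relation that makes the orbits of the endpoints of $\I$ meet in \cite{DKS} and \cite{KSSm}.
\end{Rmk}

\section{A profile gives the natural extension and the entropy}\label{secGeneral}

In this section $\ell$ is a profile for $\alpha$, with region $\Omega$.

\begin{Prop}\label{bijective}
Up to null sets, $\T$ is a $\mu$-preserving bijection of $\Omega$.
\end{Prop}

\begin{proof}
We first show that almost every point $(x_0,1/w_0)$ of $\Omega$ has a preimage in $\Omega$. After discarding countably many horizontal and vertical lines, we may ignore jumps and cases of equality. Put $x_j=x_0+j\lambda$ and $w_j=w_0-j\lambda$. For $j\ge1$ we have $x_j>0$, and $\T$ sends either of the points $\pm(1/x_j,w_j)$ to $(x_0,1/w_0)$, provided its first coordinate is in $\I$. So it suffices to find one of these points in $\Omega$.

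Suppose that $w_{j-1}>1$ and $x_{j-1}>\ell(1/w_{j-1})$, as is true for $j=1$. Then $w_j>-1$, and \eqref{sym} and \eqref{lower} give
\begin{equation}\label{key}
x_j>\ell\Bigl(\frac1{\lambda+w_j}\Bigr)+\lambda=-\frac1{\ell(-w_j)}>0 .
\end{equation}
If $w_j>1$, then $x_j>-\ell(-1/w_j)\ge\ell(1/w_j)$ by \eqref{sym} and (B), so the supposition holds for $j+1$. We therefore reach an index $j$ with $|w_j|<1$ for which \eqref{key} holds. There are three cases.

\begin{itemize}
\item Let $w_j<0$. By \eqref{key}, $\ell(-w_j)<-1/x_j<0$. Thus $-(1/x_j,w_j)\in\Omega$.

\item Let $w_j>0$ and $\ell(w_j)<1/x_j$. By \eqref{key} and (B), $1/x_j<\max\{r,\ell(w_j)\}$. Thus $1/x_j<r$ and $(1/x_j,w_j)\in\Omega$.

\item Let $w_j>0$ and $\ell(w_j)>1/x_j$. Put $y=\lambda-w_j=-w_{j+1}>0$. By \eqref{sym}, $\ell(1/y)=-1/\ell(w_j)-\lambda$ lies in $(-x_{j+1},-\lambda)$. Hence $y<1$ by \eqref{lower}, and $\ell(y)=1/\ell(1/y)<-1/x_{j+1}<0$. Thus $-(1/x_{j+1},w_{j+1})\in\Omega$.
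\end{itemize}

Now let $N\ge1$ count the preimages in $\Omega$ of a point of $\Omega$. Each branch preserves $\mu$, so
\[
\mu(\Omega)\le\int_\Omega N\,d\mu=\mu(\Omega\cap\T^{-1}\Omega)\le\mu(\Omega)<\infty .
\]
Hence $N=1$ almost everywhere, and almost all of $\Omega$ is mapped into $\Omega$.
\end{proof}

Let $\nu$ be the projection to $\I$ of the normalized measure $\mu$ on $\Omega$. It is $T$-invariant, and by the remarks after \eqref{lower} its density $\rho$ is bounded away from $0$ and $\infty$.

We use Rohlin's formula in the following form, see \cite{Roh} and \cite[\S9.7]{VO}. If a probability preserving interval map has a countable one-sided generator of finite entropy, and is injective on each of its atoms, then its entropy is the integral of the logarithm of its Jacobian with respect to the invariant measure.

\begin{Prop}\label{natext}
The map $\T$ on $\Omega$, with $\mu$ normalized, is the natural extension of $(T,\nu)$. Up to null sets, $\Omega$ contains every measurable subset of $\I\times\R$ on which $\T$ is a bijection. Moreover,
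\begin{equation}\label{rohlin}
h(T)=-\frac2{\mu(\Omega)}\int_\Omega\log|x|\,d\mu .
\end{equation}
\end{Prop}

\begin{proof}
In the coordinate $z=y/(1+xy)$, the map $\T$ reads
\[
(x,z)\mapsto\bigl(Tx,\ |x|(1-xz)\bigr).
\]
It multiplies distances in the fiber over $x$ by $x^2=1/|T'(x)|$. If $Tx<0$ then $|x\,Tx|\le\lambda-r<1$, and otherwise $|x\,Tx|=Tx/(d\lambda+Tx)\le1/2$. So $\T^2$ contracts fibers uniformly, and $T^2$ is uniformly expanding. As $z$ is bounded on $\Omega$, a point of $\Omega$ is determined by the first coordinates of its backward orbit. With Proposition~\ref{bijective}, this is the first assertion.

By Poincar\'e recurrence, almost every $x\in\I$ lies under an interior point of $\Omega$ that is a limit point of its own forward orbit. All orbits starting in this fiber are asymptotic to that one. Hence almost every orbit in $\I\times\R$ enters $\Omega$. Now let $\T$ be a bijection of $\Omega'$, and work modulo null sets. The set $\Omega'\cap\Omega$ has finite measure and is mapped injectively into itself, hence onto itself. By injectivity, $\Omega'\setminus\Omega$ is also mapped into itself. Its points never enter $\Omega$, so it is null.

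The cylinders of $T$ generate because $T^2$ is expanding. They form a partition of finite entropy because those of digit $d$ have length $O(d^{-2})$. The Jacobian of $T$ for $\nu$ is $x^{-2}\rho(Tx)/\rho(x)$. Since $\log\rho$ is bounded and $\nu$ is invariant, Rohlin's formula gives \eqref{rohlin}.
\end{proof}

\begin{Prop}\label{entropy}
There are constants $C_1>0$ and $C_2$, depending only on $q$, such that $h(T)=C_1/\mu(\Omega)$ and
\[
\mu(\Omega)=\begin{cases}C_2&\text{for even }q,\\ C_2+E&\text{for odd }q,\end{cases}
\qquad\text{where}\quad E=\int_{-1}^0\frac{-\ell(y)}{1+y\,\ell(y)}\,dy .
\]
\end{Prop}

\begin{proof}
Let $u(x)$ be $1$ or $\log|x|$. By (B), the slice of $\Omega$ at height $y\in(0,1)$ runs from $\ell(y)$ to $-\ell(-y)$, these being equal when the slice is empty. Split the oriented integral over the slice at $x=0$, and apply $(x,y)\mapsto(-x,-y)$ to the second piece. As $u$ is even, we obtain with \eqref{kernel}
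\begin{equation}\label{unfold}
\int_\Omega u\,d\mu=\int_{-1}^1\int_{\ell(y)}^0\frac{u(x)\,dx\,dy}{(1+xy)^2}
=\int_{-1/2}^n\int_{f(s)}^m u(\psi(t))\,k(s-t)\,dt\,ds .
\end{equation}
Write the last inner integral as $F(s)+G(s)$, where
\[
F(s)=\int_s^m u(\psi(t))\,k(s-t)\,dt,\qquad G(s)=\int_{f(s)}^s u(\psi(t))\,k(s-t)\,dt .
\]
The substitution is valid because $|f|<q/2$ on $(-\frac12,n)$. The poles $\pm q/2$ of $k$ are avoided, since $|m-s|\le n$ on that interval and, by \eqref{fbound}, $|f(s)-s|\le1-\tau<q/2$ on all of $\R$. In particular $G$ is defined and bounded on $\R$. The function $F$ does not depend on $\alpha$.

Take $u=\log|x|$. Then $u(\psi(-1-t))=-u(\psi(t))$ by \eqref{dihedral}, and $\sum_{j=0}^{q-1}u(\psi(t+j))=0$ because the quotients of cosines telescope. By the symmetries of $f$ and the evenness of $k$,
\[
G(-1-s)=G(s),\qquad \sum_{j=0}^{q-1}G(s+j)=0 .
\]
Thus $2\int_{-1/2}^nG=\int_{-1-n}^nG=0$, the last interval having length $q$. So \eqref{unfold} depends only on $q$. It is negative because $|x|<1$ on $\I$, and \eqref{rohlin} gives the first claim.

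Take $u=1$. Then $G$ is odd and has period $1$, so its integral over any interval of integer length vanishes. For even $q$, the interval $(-\frac12,n)$ has integer length. For odd $q$, the interval $(0,n)$ has integer length, and the remaining range $-1<y<0$ contributes $E$ to \eqref{unfold}.
\end{proof}

\section{The constants $\alpha_0$ and $\omega_0$; connectedness}\label{secThreshold}

Put $R=\lambda\omega_0$ and
\[
K(x)=\frac{2x-\lambda}{c-\lambda x},\qquad
c=\begin{cases}2&\text{for even }q,\\ \lambda^2-2\lambda+2&\text{for odd }q.\end{cases}
\]
The equations $K(x)=x$ and $K(\lambda-x)=x$ amount to
\[
\lambda x^2+(2-c)x-\lambda=0\qquad\text{and}\qquad\lambda x^2+(c+2-\lambda^2)x-\lambda=0 .
\]
Their positive roots are $R$ and $\lambda\alpha_0$, respectively.

\begin{Lem}\label{threshold}
We have $\lambda-R<\lambda\alpha_0<\lambda/2<R\le1$. For $\alpha\in[\alpha_0,\omega_0]$,
\[
K(\lambda-r)\le r\qquad\text{and}\qquad K(r)\le r,
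\]
with equality exactly for $\alpha=\alpha_0$ and for $\alpha=\omega_0$, respectively.
\end{Lem}

\begin{proof}
For even $q$, $R=1$. For odd $q$, the polynomial $x^2+(2-\lambda)x-1$ is negative at $\lambda/2$ and positive at $1$, so $\lambda/2<R<1$. From $R(c-\lambda R)=2R-\lambda>0$ and $2c>\lambda^2$ we see that $K$ is finite and increasing on $[0,R]$. As $K(0)<0$, we have $K(x)<x$ on $[0,R)$.

The function $K(\lambda-x)-x$ is strictly decreasing on $[\lambda-R,R]$. It equals $2R-\lambda>0$ at $\lambda-R$, and $-\lambda/2$ at $\lambda/2$. Its zero lies between these two points and is positive, so it is $\lambda\alpha_0$.
\end{proof}

For $\alpha\in[\alpha_0,\omega_0]$ we shall find a profile of the following shape:
\begin{equation}\label{shape}
\begin{aligned}
\ell&<0&&\text{on }(0,\lambda-R),\qquad&\ell&=K(\lambda-r)&&\text{on }(\lambda-R,\lambda/2),\\
\ell&=K(r)&&\text{on }(\lambda/2,R),&\ell&\ge r&&\text{on }(R,1).
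\end{aligned}
\end{equation}

\begin{Cor}\label{connected}
Let $\alpha\in[\alpha_0,\omega_0]$ have a profile of shape \eqref{shape}. Then $\Omega$ is connected if and only if $\alpha\ne\alpha_0$.
\end{Cor}

\begin{proof}
The rectangles of $\Omega$ all reach the line $x=r$. So $\Omega$ is connected exactly when the heights $y\in(0,1)$ with $\ell(y)<r$ form an interval, and its interior is then connected too. By Lemma~\ref{threshold}, these heights form $(0,R)$ if $\alpha_0<\alpha<\omega_0$, and $(0,\lambda/2)$ if $\alpha=\omega_0$. If $\alpha=\alpha_0$ they form $(0,\lambda-R)\cup(\lambda/2,R)$, which has a gap of positive length.
\end{proof}

\section{Even $q$; $\alpha\in[\alpha_0,1/\lambda]$}\label{secEven}

Here $m$ is an integer and $R=1$.

\begin{Lem}\label{even}
The choice $f=\tau$ on $(0,\frac12)$ gives a profile of shape \eqref{shape}.
\end{Lem}

\begin{proof}
For each integer $j$ we have $f=j\pm\tau$ between $j$ and $j\pm\frac12$. Since $|\tau|\le\frac12$, condition (A) holds, and $f<m$ on $(0,m-\frac12)$. The latter means that $\ell<0$ on $(0,\lambda-1)$. On $(\lambda-1,\lambda/2)$ and $(\lambda/2,1)$, the values of $\ell$ are $\psi(m-\tau)=K(\lambda-r)$ and $\psi(m+\tau)=K(r)$, by \eqref{easy} and \eqref{mobius}. This is \eqref{shape}, so $\ell\le r$ on $(0,1)$ by Lemma~\ref{threshold}. As $\ell=\psi(-\tau)=-r$ on $(-1,0)$, condition (B) holds.
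\end{proof}

\section{Odd $q$; $\alpha\in[\alpha_0,\omega_0]$}\label{secOdd}

Here $n$ is an integer and $R<1$. The map $J$ of \eqref{mobius} is decreasing on $(\lambda-1,\infty)$, and its formula shows that
\[
J(R)=R,\qquad J(\lambda-x)=1/J(x),\qquad J\circ J=K .
\]
Put $r^*=J(r)$. By Lemma~\ref{threshold}, both $r$ and $\lambda-r$ lie in $(\lambda-1,R]$. So both $r^*$ and $1/r^*$ are at least $R$, and hence $r\le r^*\le1/r$. By \eqref{easy}, there is therefore a $\tau^*\in[\tau,1-\tau]$ with $\phi(m+\tau^*)=r^*$.

Define $\kappa\in(0,\frac12)$ by $\phi(n-\kappa)=R$. Taking $t=\frac12-\kappa$ in \eqref{easy} and \eqref{mobius} gives
\[
\phi(n-1+\kappa)=\lambda-R,\qquad \phi(-\kappa)=-\psi(m+\kappa)=-J(R)=-R .
\]

\begin{Lem}\label{odd}
The choice $f=\tau$ on $(0,\kappa)$ and $f=\tau^*$ on $(\kappa,\frac12)$ gives a profile of shape \eqref{shape}, with $E=\log(1+R)$.
\end{Lem}

\begin{proof}
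The first condition in (A) holds by construction. The second follows from \eqref{fbound}, which gives $f\le n-\tau<q/2$ on $(0,n)$. Likewise $f\le n-1+|\tau|<m$ on $(0,n-1+\kappa)$, so $\ell<0$ on $(0,\lambda-R)$. By \eqref{easy} and \eqref{mobius}, the three remaining steps are as follows.
\[
\begin{array}{c|c|c|c}
s&f(s)&y=\phi(s)&\ell(y)\\ \hline
(n-1+\kappa,\,m)&n-(1-\tau^*)&(\lambda-R,\,\lambda/2)&J(1/r^*)=K(\lambda-r)\\
(m,\,n-\kappa)&n-\tau^*&(\lambda/2,\,R)&J(r^*)=K(r)\\
(n-\kappa,\,n)&n-\tau&(R,\,1)&J(r)=r^*
\end{array}
\]
This is \eqref{shape}. By Lemma~\ref{threshold}, $\max\{r,\ell\}$ equals $r$ on $(0,R)$ and $r^*$ on $(R,1)$. On the other hand, $\ell=\psi(-\tau)=-r$ on $(-R,0)$ and $\ell=\psi(-\tau^*)=-r^*$ on $(-1,-R)$. So (B) holds, and
\[
E=\log\frac{(1+rR)(1+r^*)}{1+r^*R}.
\]
Using $1-R=R(R+1-\lambda)$, we find
\[
1+r^*=\frac{2-\lambda}{r+1-\lambda},\qquad 1+r^*R=\frac{(R+1-\lambda)(1+rR)}{r+1-\lambda}.
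\]
Hence $e^E=(2-\lambda)/(R+1-\lambda)=1+J(R)=1+R$.
\end{proof}

\begin{Rmk}
For $q=3$ we have $R=g=(\sqrt5-1)/2$. For $\sqrt2-1<\alpha<g$, Lemma~\ref{odd} returns the classical domain
\[
[\alpha-1,\alpha]\times[0,g^2]\ \cup\ \bigl[\tfrac{1-2\alpha}{\alpha},\alpha\bigr]\times\bigl[g^2,\tfrac12\bigr]\ \cup\ \bigl[\tfrac{2\alpha-1}{1-\alpha},\alpha\bigr]\times\bigl[\tfrac12,g\bigr].
\]
\end{Rmk}

\section{Large $\alpha$, and the end of the proof}\label{secLarge}

\begin{Lem}\label{large}
Let $q$ be odd and $\alpha\in(\omega_0,1/\lambda]$. The choice $f=\tau$ on $(0,\frac12)$ gives a profile whose region is connected, with $E=\log(1+r)$.
\end{Lem}

\begin{proof}
By \eqref{fbound}, $f\le n-\tau<q/2$ on $(0,n)$. So (A) holds, and on $(0,1)$ we have
\[
\ell\le\psi(n-\tau)=J(r)<J(R)=R<r .
\]
Thus $\Omega$ is connected. Since $\ell=-r$ on $(-1,0)$, we also get (B) and the value of $E$.
\end{proof}

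\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{even}, \ref{odd} and~\ref{large} provide a profile for every $\alpha\in[\alpha_0,1/\lambda]$. By Proposition~\ref{natext}, its region is the domain of the natural extension. By Corollary~\ref{connected} and Lemma~\ref{large}, this domain is connected for $\alpha>\alpha_0$ and disconnected for $\alpha=\alpha_0$. Since $\alpha_0<1/2<\omega_0$, part (i) follows. Part (ii) follows from Proposition~\ref{entropy}, because for odd $q$ the value of $E$ in Lemma~\ref{odd} does not depend on $\alpha$.
\end{proof}

\begin{Rmk}
For odd $q$, Lemma~\ref{large} and Proposition~\ref{entropy} also show that the entropy is strictly decreasing on $[\omega_0,1/\lambda]$. The decrease is indicated in \cite[\S6]{KSSm} by way of Abramov's formula.
\end{Rmk}

\end{document}
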